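\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The multiparticle correlation expansion of the entropy]{Convergence and divergence of the multiparticle correlation expansion of the entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Nettleton--Green series, which expresses the entropy of a classical fluid through its $n$-particle correlation functions. For locally stable pair potentials, such as hard spheres, we prove that at small activity the series is absolutely summable and that its sum is the entropy.

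Neither hypothesis can be dropped. For hard rods the series converges if and only if the packing fraction is below an explicit threshold, approximately $0.839$, although it is Euler summable at all densities. For the Lennard-Jones fluid it is not absolutely summable at any activity or temperature, and in a generic bounded Borel set it diverges faster than exponentially.

The proofs treat the series as the Taylor expansion of the entropy of an independently thinned point process.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about computing the entropy of a system of point particles in $\R^d$ from its correlation functions. The standard tool for this in the theory of liquids is the multiparticle correlation expansion. For a homogeneous fluid with density $\varrho$ and pair distribution function $g$, it gives the entropy per unit volume as
\begin{equation}\label{Intro}
s=s_1+s_2+s_3+\cdots,\qquad s_1=\varrho(1-\log\varrho),\qquad s_2=-\frac{\varrho^2}{2}\int(g\log g-g+1)\,dx,
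\end{equation}
where $s_n$ is a universal functional of the correlation functions of order at most $n$. The expansion was derived by H.~S.~Green \cite{Gr52} for the canonical ensemble, and by Nettleton and M.~S.~Green \cite{NeGr58} and Ravech\'e \cite{Ra71} for open systems. Baranyai and Evans \cite{BaEv89} reconciled the two versions. Its truncations are used to extract entropies from simulations, to locate freezing \cite{GiGi92}, and to formulate scaling laws for diffusion \cite{Dz96}. See \cite{HuWi23} for a recent numerical study of the Lennard-Jones fluid.

For finitely many sites of a lattice, the analogous formula is a M\"obius inversion with finitely many terms. It is closely related to the cluster variation method, see \cite{Sc83,An88,PrGi99}. For an open system in the continuum the series is infinite even in a bounded region, and the derivations are formal. Convergence is taken for granted, or is assumed on physical grounds as in \cite[Section III]{HeBl00}. To our knowledge it has not been proved for any interacting fluid, at any density. The closest rigorous results concern other quantities. Frommer \cite{Fr23} proved that a related expansion of the chemical potential converges for dilute gases, and Kuna and Tsagkarogiannis \cite{KuTs18} proved convergence of the density expansions of the correlation functions.

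Our aim is to decide whether \eqref{Intro} holds. It does for dilute gases with a locally stable interaction. However, neither low density nor the absence of a phase transition is sufficient by itself. For hard rods the series diverges beyond a critical density, which we determine exactly. For the Lennard-Jones fluid, absolute summability fails however dilute and hot the gas is.

\medskip
In Section~\ref{Sec2} we define the expansion and relate it to thinning. Section~\ref{Sec3} contains Theorem~\ref{Convergence} on locally stable potentials and Theorem~\ref{Divergence} on the Lennard-Jones fluid. In Section~\ref{Sec4} we treat hard rods: Theorem~\ref{Rods} gives the threshold, and Proposition~\ref{Euler} gives a resummation which is valid at all densities. All proofs are in Section~\ref{Proofs}.

\section{Point processes and their entropy}\label{Sec2}
\subsection{Setup}
The letter $\omega$ denotes a locally finite subset of $\R^d$, and $\alpha,\gamma,\eta,\theta,\xi$ denote finite subsets. We write $\eta\Subset\Lambda$ if $\eta$ is a finite subset of $\Lambda$, and $|\cdot|$ for cardinality or volume. All sets and functions are Borel. For a function $t$ we put $t^\eta=\prod_{x\in\eta}t(x)$, and $\|t\|$ is its supremum norm. The Lebesgue--Poisson integral is
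$$\int_\Lambda F(\eta)\,d\eta=\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}F(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n,$$
where we omit $\Lambda$ if $\Lambda=\R^d$. We abbreviate the $n$-fold integral by $\int_{\Lambda^n}F(\eta)$, and we freely use the identity $\int\sum_{\alpha\subset\eta}F(\alpha,\eta\sm\alpha)\,d\eta=\iint F(\alpha,\xi)\,d\alpha\,d\xi$.

Let $P$ be a point process with expectation $\E$ and \emph{correlation function} $\rho$. This means that $\E\sum_{\eta\Subset\omega}F(\eta)=\int F(\eta)\rho(\eta)\,d\eta$ for $F\ge0$. In all our examples, every bounded $\Lambda$ admits a constant $M$ with $\rho(\eta)\le M^{|\eta|}$ for $\eta\Subset\Lambda$, and $\rho(\alpha)=0$ implies $\rho(\eta)=0$ for $\eta\supset\alpha$. Terms indexed by a set $\alpha$ with $\rho(\alpha)=0$ are always omitted. For a bounded function $t:\R^d\to\C$ with bounded support let
\begin{equation}\label{Janossy}
j_t(\alpha)=\int(-t)^\xi\rho(\alpha\cup\xi)\,d\xi,\qquad G_\alpha(t)=\frac{j_t(\alpha)}{\rho(\alpha)}.
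\end{equation}
If $0\le t\le1$, then $t^\alpha j_t(\alpha)\,d\alpha$ is the law of the \emph{$t$-thinning} of $P$, in which each point $x$ is kept independently with probability $t(x)$. Indeed, the thinning has correlation function $t^\eta\rho(\eta)$, and \eqref{Janossy} is the usual inversion formula for Janossy densities \cite[Section 5.4]{DaVe03}. Throughout, $\psi(u)=u\log u$.

\begin{defn}[Entropy, see \cite{RoRu67}]
The {\em entropy} of $P$ in a bounded set $\Lambda$ is
$$S_\Lambda=-\int_\Lambda\psi\big(j_{\one_\Lambda}(\alpha)\big)\,d\alpha.$$
For translation-invariant $P$, the {\em specific entropy} $s$ is the limit of $S_\Lambda/|\Lambda|$ along growing cubes.
\end{defn}

\subsection{The expansion via thinning}
The Nettleton--Green series is obtained by inserting \eqref{Janossy} into $S_\Lambda$, expanding $\psi$ around $\rho(\alpha)$, and collecting the terms with the same number of integration variables. The result is as follows.

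\begin{defn}[Multiparticle correlation expansion]
For disjoint $\alpha,\theta$ put
\begin{equation}\label{Faa}
\psi_\alpha(\theta)=\sum_{k\ge0}\ \sum_{\{\theta_1,\dots,\theta_k\}}\psi^{(k)}\big(\rho(\alpha)\big)\prod_{i=1}^k\rho(\alpha\cup\theta_i),
\end{equation}
where the inner sum is over the partitions of $\theta$ into $k$ nonempty blocks, so that $\psi_\alpha(\es)=\psi(\rho(\alpha))$. The {\em entropy kernel} and the {\em $n$-particle entropies} are
\begin{equation}\label{Kernel}
\kappa(\eta)=\sum_{\alpha\subset\eta}(-1)^{|\eta\sm\alpha|}\psi_\alpha(\eta\sm\alpha),\qquad S_{n,\Lambda}=-\frac1{n!}\int_{\Lambda^n}\kappa(\eta).
\end{equation}
For translation-invariant $P$, we let $s_n$ be the limit of $S_{n,\Lambda}/|\Lambda|$ along growing cubes, if it exists.
\end{defn}

With $\rho_{12}=\rho(\{x_1,x_2\})$ and so on, the first three kernels are
\begin{gather*}
\rho_1\log\rho_1-\rho_1,\qquad\qquad \rho_{12}\log\frac{\rho_{12}}{\rho_1\rho_2}-\rho_{12}+\rho_1\rho_2,\\
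\rho_{123}\log\frac{\rho_{123}\rho_1\rho_2\rho_3}{\rho_{12}\rho_{13}\rho_{23}}-\rho_{123}+\sum_{\rm cyclic}\Big(\frac{\rho_{12}\rho_{13}}{\rho_1}-\rho_{12}\rho_3\Big)+\rho_1\rho_2\rho_3,
\end{gather*}
in agreement with \cite{NeGr58,Ra71,BaEv89}. The parameter which counts the integration variables can be read as a retention probability. For $0\le t\le1$ let
$$H(t)=\int t^\alpha\,\psi\big(j_t(\alpha)\big)\,d\alpha,\qquad H_n(t)=\frac1{n!}\int_{(\R^d)^n}t^\eta\kappa(\eta),$$
so that $S_\Lambda=-H(\one_\Lambda)$ and $S_{n,\Lambda}=-H_n(\one_\Lambda)$.

\begin{lem}\label{Thinning}
Let $\Lambda$ be bounded, and suppose that $\rho(\alpha\cup\{x\})\le M\rho(\alpha)$ for all $\alpha\Subset\Lambda$ and $x\in\Lambda\sm\alpha$. If $0\le t\le\one_\Lambda$, then $H(\tau t)=\sum_{n\ge1}\tau^nH_n(t)$ for all sufficiently small $\tau\ge0$.
\end{lem}

The problem is whether this series may be evaluated at $\tau=1$, uniformly in the volume.

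\subsection{Gibbs point processes for pair potentials}
A \emph{pair potential} is an even function $\phi:\R^d\to(-\infty,\infty]$, into which we absorb the inverse temperature. Put
$$U(\eta)=\sum_{\{x,y\}\subset\eta}\phi(x-y),\qquad W(\eta|\omega)=\sum_{x\in\eta,\,y\in\omega}\phi(x-y),\qquad f=e^{-\phi}-1,\qquad C_\phi=\int|f|\,dx.$$
We call $P$ a \emph{Gibbs process} with activity $z>0$ if, for every bounded $\Delta$, the conditional law of $\omega\cap\Delta$ given $\omega\sm\Delta$ is proportional to $z^{|\eta|}e^{-U(\eta)-W(\eta|\omega\sm\Delta)}\,d\eta$.

\section{The convergence and divergence theorems}\label{Sec3}
\subsection{Absolute summability}
As for cluster expansions, the natural strong form of convergence puts absolute values inside the integrals.

\begin{defn}[Absolute summability]
For translation-invariant $P$ let
$$\bar s_n=\frac1{n!}\int|\kappa(\{0,x_2,\dots,x_n\})|\,dx_2\cdots dx_n.$$
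We call the expansion {\em absolutely summable} if $\sum_{n\ge1}\bar s_n<\infty$.
\end{defn}
Clearly $|S_{n,\Lambda}|\le|\Lambda|\bar s_n$. If $\bar s_n<\infty$, then $s_n$ exists by dominated convergence.

\subsection{Convergence for locally stable potentials}
\begin{defn}[Local stability]
A pair potential $\phi$ with negative part $\phi^-$ is {\em locally stable} with constant $B\ge0$ if $\sum_{y\in\eta}\phi^-(x-y)\le B$ for all $x\in\R^d$ and all $\eta$ with $U(\eta)<\infty$.
\end{defn}
This class contains all nonnegative potentials, with $B=0$. It also contains all hard-core potentials for which $\phi^-$ has a bounded, integrable and radially decreasing majorant. Local stability gives $U(\eta)\ge-B|\eta|/2$. Hence, for $ze^BC_\phi<1/e$, the finite-volume correlation functions with empty boundary condition converge to those of a translation-invariant Gibbs process \cite[Section 4.2]{Ru69}. We call it the \emph{gas phase}.

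\begin{thm}\label{Convergence}
Let $\phi$ be locally stable with $0<C_\phi<\infty$, and put $\lambda=ze^BC_\phi$. Suppose that for some $r\ge1$
\begin{equation}\label{Condition}
(1+r)\,\lambda\,e^{r(B+\lambda)}\le1/e.
\end{equation}
Then the expansion of the gas phase is absolutely summable, and $\sum_{n\ge3}r^n\bar s_n\le1/(2C_\phi)$. Moreover,
$$S_\Lambda=\sum_{n\ge1}S_{n,\Lambda}\quad\text{for every bounded }\Lambda,\qquad\text{and}\qquad s=\sum_{n\ge1}s_n.$$
\end{thm}
In particular, truncating after $N\ge2$ terms causes an error of at most $r^{-N-1}/(2C_\phi)$ per unit volume. For nonnegative potentials, such as hard spheres in any dimension, \eqref{Condition} holds with $r=1$ whenever $zC_\phi\le0.157$.

\subsection{Divergence for the Lennard-Jones potential}
The Mayer and virial series converge at small activity without local stability. One might expect the same for the entropy. Our second result shows that this fails for the standard model of a simple fluid.

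\begin{defn}[Lennard-Jones fluid]
A {\em Lennard-Jones fluid} is a Gibbs process on $\R^3$ for $\phi(x)=\beta(|x|^{-12}-|x|^{-6})$, with $\beta,z>0$, such that $\sup_Q\E\exp(\eps|\omega\cap Q|^2)<\infty$ for some $\eps>0$. The supremum is over all unit cubes $Q$.
\end{defn}
By Ruelle's superstability estimates \cite{Ru70}, every tempered Gibbs process satisfies this moment condition, and translation-invariant ones exist for all $\beta,z>0$. Let $\BB$ be the open ball of radius $2$ around the origin. Its Borel subsets, modulo null sets, form a complete metric space with distance $|\Lambda\triangle\Lambda'|$.

\begin{thm}\label{Divergence}
Let $P$ be a Lennard-Jones fluid with arbitrary $\beta,z>0$. Then
$$\limsup_{n\uparrow\infty}|S_{n,\Lambda}|^{1/n}=\infty$$
for a dense $G_\delta$ family of Borel sets $\Lambda\subset\BB$. In particular, if $P$ is translation invariant, then $\sum_nr^n\bar s_n=\infty$ for every $r>0$.
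\end{thm}
The reason is that a large and very unlikely cluster of particles can form a trap in which the remaining particles are split between two macroscopically different ground states. This is reminiscent of Griffiths singularities \cite{Gr69}, and of the hidden phase transitions which cause non-Gibbsianness \cite{EnFeSo93}. The theorem does not decide whether cancellations inside the infinite-volume integrals make the numerical series $\sum_ns_n$ converge for a dilute Lennard-Jones gas. We leave this question open.

\section{The expansion for hard rods}\label{Sec4}
\subsection{The model}
Hard rods of unit length correspond to $d=1$ and $\phi=\infty\cdot\one_{[-1,1]}$. At pressure $p>0$, the Gibbs process is the stationary renewal process whose gaps are distributed as $1$ plus an exponential variable of rate $p$. Its activity and its density, which is also the packing fraction, are
$$z=pe^p,\qquad\varrho=p/(1+p).$$
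The model has no phase transition, and its correlations decay exponentially at every density. The remainder $s-s_1-s_2$ was studied by Giaquinta \cite{Gi08}.

\subsection{The threshold of convergence}
Let $w_j(\zeta)$, $j\in\Z$, denote the branches of the Lambert function, that is, the roots of $we^w=\zeta$, see \cite{CGHJK96}. For $\zeta>0$, the root $w_0$ is the real one, and $w_1$ is the one with imaginary part in $(\pi,2\pi)$.

\begin{thm}\label{Rods}
The equation
\begin{equation}\label{Threshold}
2\Re w_1(2pe^p)-w_0(2pe^p)=p
\end{equation}
has a unique solution $p_c>0$. For hard rods at any pressure, all $s_n$ exist and the following holds.
\begin{enumerate}
\item If $p<p_c$, then $\sum_ns_n$ converges geometrically to $s=\varrho(1-\log p)$.
\item If $p\ge p_c$, then $s_n$ does not tend to zero. If $p>p_c$, then $\limsup_n|s_n|^{1/n}>1$.
\end{enumerate}
\end{thm}
Solving \eqref{Threshold} numerically gives $p_c\approx5.22$, that is, $\varrho_c\approx0.839$. For $\varrho\ge\varrho_c$, the so-called residual multiparticle entropy $s-s_1-s_2$ is therefore not the sum of the higher-order terms.

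\subsection{Resummation at all densities}
The divergent series still determines the entropy.
\begin{prop}\label{Euler}
For hard rods at any pressure, and for all sufficiently small $\eps>0$,
$$s=\sum_{N\ge1}\ \sum_{n=1}^N\binom{N-1}{n-1}\eps^n(1-\eps)^{N-n}s_n,$$
where the sum over $N$ converges geometrically.
\end{prop}

\section{Proofs}\label{Proofs}
The letters $c,C$ denote positive constants which may change from line to line. We begin with a version of Lemma~\ref{Thinning} in which some points are held fixed. Let $\psi^{\tau t}_\alpha(\theta)$ be given by \eqref{Faa} with $j_{\tau t}$ in place of $\rho$, where the logarithm is continued from $\tau=0$.

\begin{lem}\label{Pinned}
Let $T$ be bounded, let $|t|\le\one_T$, and let $\gamma$ be finite. Suppose that for some $M\ge1$
\begin{equation}\label{Ratios}
\rho(\alpha\cup\xi\cup\{x\})\le M\rho(\alpha\cup\xi),\qquad\rho(\alpha'\cup\xi)\le M^{1+|\xi|}\rho(\alpha\cup\xi)
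\end{equation}
for all $\alpha\subset\alpha'\subset\gamma$, $\xi\Subset T$ and $x\in T$. Put $F_{\alpha,\xi}(\tau)=\psi^{\tau t}_{\alpha\cup\xi}(\gamma\sm\alpha)$.
\begin{enumerate}
\item If $G_{\alpha\cup\xi}(\tau t)\ne0$ for $|\tau|<r\le1$, then $F_{\alpha,\xi}$ is holomorphic in this disc. For $|\tau|\le r'<r$ it is bounded by $C^{1+|\xi|}$, where $C$ depends only on $M,|T|,|\gamma|,r,r'$.
\item In a disc around $\tau=0$ which depends only on $M|T|$,
\begin{equation}\label{PinnedSeries}
\sum_{\alpha\subset\gamma}(-1)^{|\gamma\sm\alpha|}\int_T(\tau t)^\xi F_{\alpha,\xi}(\tau)\,d\xi=\sum_{n\ge0}\frac{\tau^n}{n!}\int_{T^n}t^\eta\kappa(\gamma\cup\eta).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemmas~\ref{Pinned} and~\ref{Thinning}]
By \eqref{Ratios}, all the functions $\tau\mapsto G_{\alpha\cup\xi}(\tau t)$ are entire and satisfy
\begin{equation}\label{Gbound}
|G_{\alpha\cup\xi}(\tau t)-1|\le e^{M|T||\tau|}-1.
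\end{equation}
In case (1), the Borel--Carath\'eodory inequality therefore bounds $|\log G_{\alpha\cup\xi}(\tau t)|$ for $|\tau|\le r'$. We have $\psi'(u)=1+\log u$, and $\psi^{(k)}(u)$ is a multiple of $u^{1-k}$ for $k\ge2$. By \eqref{Ratios}, each term of $F_{\alpha,\xi}$ is thus bounded by $C^{1+|\xi|}\rho(\alpha\cup\xi)(1+|\log\rho(\alpha\cup\xi)|)$. Since $\rho(\alpha\cup\xi)\le M^{1+2|\xi|}$, this proves (1).

By \eqref{Gbound}, part (1) applies to all $\alpha,\xi$ in a common small disc. So the left side of \eqref{PinnedSeries} is holomorphic there and can be differentiated under the integral. We have $\partial_\tau j_{\tau t}(\alpha)=-\int t(x)j_{\tau t}(\alpha\cup\{x\})\,dx$. In a partition of $\theta\cup\{x\}$, the point $x$ either forms a block of its own or joins a block of a partition of $\theta$. Hence
$$\partial_\tau\psi^{\tau t}_\alpha(\theta)=-\int t(x)\,\psi^{\tau t}_\alpha(\theta\cup\{x\})\,dx.$$
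It follows that the coefficient of $\tau^n$ on the left side of \eqref{PinnedSeries} is
$$\frac1{n!}\int_{T^n}t^\eta\sum_{\alpha\subset\gamma}\sum_{\xi\subset\eta}(-1)^{|\gamma\sm\alpha|+|\eta\sm\xi|}\,\psi_{\alpha\cup\xi}\big((\gamma\sm\alpha)\cup(\eta\sm\xi)\big).$$
The double sum equals $\kappa(\gamma\cup\eta)$, which proves (2). Lemma~\ref{Thinning} is the case $\gamma=\es$, since $\kappa(\es)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Convergence}]
Let $\phi^T(\theta)$ be the Ursell function, that is, the sum of $\prod_{\{x,y\}\in\mathcal G}f(x-y)$ over the connected graphs $\mathcal G$ on $\theta$, with $\phi^T(\es)=0$. We use two known facts. The first is Mayer's formula \cite[Chapter 4]{Ru69}: the partition function $Z_\Delta(g)=\int_\Delta z^{|\xi|}g^\xi e^{-U(\xi)}d\xi$ satisfies $\log Z_\Delta(g)=\int_\Delta z^{|\theta|}g^\theta\phi^T(\theta)\,d\theta$ whenever this integral converges absolutely. The second is the tree-graph inequality of \cite{PrYu17}: since $U(\theta)\ge-B|\theta|/2$, the modulus $|\phi^T(\theta)|$ is at most $e^{B|\theta|/2}$ times the sum of $\prod_{\{x,y\}\in\mathcal T}(1-e^{-|\phi(x-y)|})$ over the trees $\mathcal T$ on $\theta$. As $1-e^{-|\phi|}\le|f|$, it gives
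\begin{equation}\label{Tree}
\int|\phi^T(\{0,y_2,\dots,y_m\})|\,dy_2\cdots dy_m\le m^{m-2}(e^BC_\phi)^{m-1}.
\end{equation}
Local stability gives $\rho(\alpha\cup\{x\})\le ze^B\rho(\alpha)$ in finite volume, and hence in the gas phase. Almost surely, all finite subsets of $\omega$ have finite energy.

\medskip
{\bf Step 1:} We expand $\log j_t$. Let $0\le t\le\one_\Lambda$, let $U(\alpha)<\infty$, and put $g_\alpha(y)=(1-t(y))e^{-W(y|\alpha)}$. In a volume $\Delta\supset\Lambda$, the analogue of $j_t(\alpha)$ is $z^{|\alpha|}e^{-U(\alpha)}Z_\Delta(g_\alpha)/Z_\Delta(1)$. By \eqref{Janossy} and dominated convergence, it tends to $j_t(\alpha)$ as $\Delta\uparrow\R^d$. Local stability and telescoping give
$$0\le g_\alpha\le e^B,\qquad|g_\alpha^\theta-1|\le e^{B|\theta|}\sum_{y\in\theta}|g_\alpha(y)-1|,\qquad\int|g_\alpha-1|\,dy\le e^B(|\Lambda|+C_\phi|\alpha|).$$
Condition \eqref{Condition} implies $\lambda e^B\le1/(2e)$. So by \eqref{Tree} we may pass to the limit in Mayer's formula, and we obtain
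\begin{equation}\label{LogJ}
\log j_t(\alpha)=|\alpha|\log z-U(\alpha)+\int z^{|\theta|}\phi^T(\theta)(g_\alpha^\theta-1)\,d\theta.
\end{equation}
The integral of the absolute value of the last integrand is at most $C(|\Lambda|+|\alpha|)$.

\medskip
{\bf Step 2:} We bound a candidate for the kernel. Put $f_\theta(x)=e^{-W(x|\theta)}-1$ and, for $\eta\ne\es$,
$$\tilde\kappa(\eta)=\sum_{\gamma\subset\eta}(-1)^{|\gamma|}\rho(\eta\sm\gamma)\int z^{|\gamma\cup\theta'|}\,\phi^T(\gamma\cup\theta')\,f_{\gamma\cup\theta'}^{\,\eta\sm\gamma}\,d\theta'.$$
For $r\ge1$ we have
$$1+r|f_\theta(x)|\le\exp\Big(r\sum_{y\in\theta}\phi^-(x-y)\Big)\Big(1+r\sum_{y\in\theta}|f(x-y)|\Big).$$
For $W(x|\theta)<0$ this follows from Bernoulli's inequality, and otherwise from the subadditivity of $1-e^{-u}$ on $[0,\infty]$. Multiply over $x\in\omega$. Apply local stability at each $y\in\theta$ to the first factor, and $\rho(\xi)\le(ze^B)^{|\xi|}$ to the second. This yields
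\begin{equation}\label{Functional}
\int r^{|\xi|}|f_\theta|^\xi\rho(\xi)\,d\xi=\E\prod_{x\in\omega}\big(1+r|f_\theta(x)|\big)\le e^{r(B+\lambda)|\theta|}.
\end{equation}
Now write $\xi=\eta\sm\gamma$ and $\theta=\gamma\cup\theta'$. The integrand of $\tilde\kappa$ is invariant under joint translations of $\gamma,\theta',\xi$. So we may fix a point of $\theta$ at the origin instead of a point of $\eta$. We integrate over $\xi$ using \eqref{Functional}, and note that $\sum_{\gamma\subset\theta}r^{|\gamma|}=(1+r)^{|\theta|}$. With \eqref{Tree} and \eqref{Condition} we get
\begin{equation}\label{KernelBound}
\begin{split}
\sum_{n\ge1}\frac{r^n}{n!}\int|\tilde\kappa(\{0,x_2,\dots,x_n\})|\,dx_2\cdots dx_n&\le\frac1{e^BC_\phi}\sum_{m\ge1}\frac{m^{m-2}}{m!}\big((1+r)\lambda e^{r(B+\lambda)}\big)^m\\
&\le\frac1{C_\phi}\sum_{m\ge1}\frac{m^{m-2}}{m!}e^{-m}=\frac1{2C_\phi}.
\end{split}
\end{equation}

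\medskip
{\bf Step 3:} We identify the kernel. The number $H(t)$ is the expectation of \eqref{LogJ} when $\alpha$ is the $t$-thinning of $P$. By Step 1 we may take this expectation inside the integral. The expectation of $g_\alpha^\theta$ is
$$(1-t)^\theta\int t^\xi f_\theta^\xi\rho(\xi)\,d\xi=\sum_{\gamma\subset\theta}(-t)^\gamma\int t^\xi f_\theta^\xi\rho(\xi)\,d\xi,$$
and the term $\gamma=\xi=\es$ cancels the $-1$ in \eqref{LogJ}. By Step 2 the other terms are absolutely integrable. Therefore
\begin{equation}\label{Exact}
H(t)=\int t^\eta\kappa'(\eta)\,d\eta,\qquad\kappa'(\eta)=\tilde\kappa(\eta)+\one_{|\eta|=1}\,\rho(\eta)\log z-\one_{|\eta|=2}\,\rho(\eta)U(\eta),
\end{equation}
where $\kappa'(\es)=0$. The two-point term is integrable, because $\rho(\{0,x\})\le(ze^B)^2e^{-\phi(x)}$ and $|\phi|e^{-\phi}\le e^B|f|$.

Replace $t$ by $\tau t$ and compare with Lemma~\ref{Thinning}. This shows that $\int_{\Lambda^n}t^\eta(\kappa-\kappa')(\eta)=0$ for all $n$ and $t$. By polarization, $\kappa=\kappa'$ almost everywhere. So \eqref{KernelBound} gives the bounds on $\bar s_n$, and \eqref{Exact} with $t=\one_\Lambda$ gives $S_\Lambda=\sum_nS_{n,\Lambda}$. Dividing by $|\Lambda|$ and using dominated convergence, we find $s=\sum_ns_n$.
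\end{proof}

For the Lennard-Jones fluid we first show that an exponential bound on the $n$-particle entropies would force all the functions $G_\gamma$ to be free of zeros in a common neighbourhood of $t=0$. This requires an argument, because the entropy is an integral over $\gamma$, which might smooth out the singularities of $\log G_\gamma$. We then construct zeros arbitrarily close to $t=0$.

\begin{proof}[Proof of Theorem~\ref{Divergence}]
Let $P_\gamma$ be the probability measure proportional to $e^{-W(\gamma|\omega)}P(d\omega)$, with expectation $\E_\gamma$. By the Georgii--Nguyen--Zessin formula \cite{NgZe79},
\begin{equation}\label{GNZ}
\rho(\gamma)=z^{|\gamma|}e^{-U(\gamma)}\,\E e^{-W(\gamma|\omega)},
\end{equation}
and $P_\gamma$ has the correlation function $\xi\mapsto\rho(\gamma\cup\xi)/\rho(\gamma)$. Hence $G_\gamma(t)=\E_\gamma(1-t)^\omega$. We use these formulas for $P_\gamma$ and $G_\gamma$ also when $\gamma$ has multiple points.

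\medskip
{\bf Step 1:} We collect a priori bounds. Let $\Psi(\omega)=\sum_{y\in\omega}(1+|y|)^{-6}$, so that $W(x|\omega)\ge-C\Psi(\omega)$ for $x\in\BB$. By Jensen's inequality,
\begin{equation}\label{Jensen}
\E e^{u\Psi}\le\sup_Q\E e^{Cu|\omega\cap Q|}\qquad(u\ge0),
\end{equation}
and the same holds for all translates of $\Psi$. By assumption the right side is at most $Ce^{Cu^2}$.

We have $\phi(x)\ge\beta(|x|^{-12}-1)/2$. By the pigeonhole principle, $n$ points in a given cube contain at least $n/2-1$ pairs at distance at most $Cn^{-1/3}$. Their energy is thus at least $cn^5-Cn^2$. So \eqref{GNZ} gives $\rho\le e^{-cn^5+Cn^2}$ on such configurations, uniformly in the position of the cube. Hence $P(|\omega\cap Q|\ge n)\le Ce^{-cn^5}$, and \eqref{Jensen} improves to $\log\E e^{u\Psi}\le C(1+u^{5/4})$.

For $\gamma\Subset\BB$, the expectation $\E e^{-W(\gamma|\omega)}$ is at least the probability that the ball of radius $3$ is empty, which is positive. With $k=1+|\gamma|$ we obtain, for each fixed $u$,
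\begin{equation}\label{Cloud}
\E_\gamma e^{u\Psi}\le\big(\E_\gamma e^{ku\Psi}\big)^{1/k}\le\big(C\,\E e^{k(u+C)\Psi}\big)^{1/k}\le\exp\big(C_u(1+|\gamma|)^{1/4}\big).
\end{equation}
By \eqref{GNZ} it follows that, for $\gamma\Subset\BB$ and $x\in\BB\sm\gamma$,
\begin{equation}\label{RatioB}
\frac{\rho(\gamma\cup\{x\})}{\rho(\gamma)}\le\exp\big(-W(x|\gamma)+C(1+|\gamma|)^{1/4}\big)\le e^{C(1+|\gamma|)}.
\end{equation}
In particular $\kappa$ is bounded on each $\BB^n$. By dominated convergence, $P_\gamma$ depends continuously on the positions of the points of $\gamma$ in total variation, and $G_\gamma(\tau t)$ is jointly continuous in $\gamma$ and $\tau$.

Let $K$ be the open ball of radius $1/4$ around the origin, and put
$$\mathcal A_n=\{\gamma\Subset\BB:\,|\gamma\sm K|\le n\}.$$
For $x,y\in K$ we have $\phi(x-y)\ge\beta|x-y|^{-12}/2\ge\beta$. So half of the repulsion inside $K$ absorbs the term $(1+|\gamma|)^{1/4}$ in \eqref{RatioB}. Thus there is $M=M(n)$ such that
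\begin{equation}\label{RatioK}
\frac{\rho(\gamma\cup\{x\})}{\rho(\gamma)}\le Me^{-W(x|\gamma\cap K)/2}\le M\qquad(\gamma\in\mathcal A_n,\ x\in K\sm\gamma).
\end{equation}

\medskip
{\bf Step 2:} We pass from sets to functions. The families $\{\Lambda:\,|S_{n,\Lambda}|\le L^n\text{ for all }n\ge1\}$, $L=1,2,\dots$, are closed. By Baire's theorem it suffices to show that they have empty interior. Suppose instead that one of them contains all $\Lambda$ with $|\Lambda\triangle\Lambda_0|<2\delta|\BB|$, where $0<\delta\le1$.

Let $0\le t\le\one_\BB$ and $0\le u\le\delta$. The function $t_u=(1-u)\one_{\Lambda_0}+ut$ is a weak-$*$ limit of indicators $\one_{\Lambda_i}$. Then $|\Lambda_i\triangle\Lambda_0|\to\int|t_u-\one_{\Lambda_0}|\le\delta|\BB|$. The tensor powers also converge weak-$*$, so $|H_n(t_u)|\le L^n$. Since $H_n(t_u)$ is a polynomial in $u$ of degree at most $n$, Chebyshev's inequality for polynomials gives $|H_n(t)|\le(4L/\delta)^n$. Polarization costs a factor $(2n)^n/n!$, and splitting complex functions into four nonnegative ones costs a factor $4^n$. Hence there is $r\in(0,1]$ such that
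\begin{equation}\label{Multi}
\frac1{n!}\Big|\int_{\BB^n}t_1(x_1)\cdots t_n(x_n)\,\kappa(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n\Big|\le r^{-n}\|t_1\|\cdots\|t_n\|
\end{equation}
for all $n$ and all complex $t_1,\dots,t_n$. The remaining steps derive a contradiction from \eqref{Multi}.

\medskip
{\bf Step 3:} We claim that
\begin{equation}\label{ZeroFree}
G_\gamma(t)\ne0\quad\text{for all }\gamma\Subset\BB\text{ and all }t\text{ vanishing outside }K\text{ with }\|t\|<r/2.
\end{equation}
Fix $n$, and let $M$ be as in \eqref{RatioK}. Since $|K|<1$, we have $|G_\gamma(t)|\le e^M$ for $\gamma\in\mathcal A_n$ and $|t|\le\one_K$. Partition $K$ into $m\le C\eps^{-3}$ cells of diameter at most $\eps$, where $\eps$ is so small that
\begin{equation}\label{Cells}
Me^M\exp(-\beta\eps^{-12}/4)<e^{-4mM}.
\end{equation}
Put $r_k=r(1-k/(2m))$. We show by induction on $k\le m$ that $G_\gamma(\tau t)\ne0$ whenever $\gamma\in\mathcal A_n$, $|\tau|<r_k$, and $|t|\le\one_T$ for a union $T$ of $k$ cells. This is trivial for $k=0$. The case $k=m$ gives \eqref{ZeroFree}, since $n$ is arbitrary.

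Assume the statement for $k-1$. First let $\gamma$ have a point in a cell $Q\subset T$, and put $t'=t\one_{T\sm Q}$. The function $M-\log|G_\gamma(\tau t')|$ is nonnegative and harmonic for $|\tau|<r_{k-1}$, and it equals $M$ at the origin. By Harnack's inequality, $|G_\gamma(\tau t')|\ge e^{-4mM}$ for $|\tau|<r_k$. On the other hand, only those $\xi$ in \eqref{Janossy} which meet $Q$ contribute to $G_\gamma(\tau t)-G_\gamma(\tau t')$. By \eqref{RatioK}, this difference is bounded by the left side of \eqref{Cells}. Hence $G_\gamma(\tau t)\ne0$.

For a general $\gamma_0\in\mathcal A_n$ we use a second induction, on $g=|\gamma_0|$. Let $\mathcal U$ be a product of small disjoint balls around the points of $\gamma_0$, such that all $\gamma\in\mathcal U$ belong to $\mathcal A_n$. For $g=0$, integration over $\mathcal U$ means evaluation at $\es$. By \eqref{RatioB} and \eqref{RatioK}, Lemma~\ref{Pinned} applies uniformly in $\gamma\in\mathcal U$. We integrate \eqref{PinnedSeries} over $\mathcal U$ and make three observations.
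\begin{itemize}
\item By \eqref{Multi}, the coefficient of $\tau^l$ on the right side is at most $r^{-l-g}(l+g)!/l!$. So the right side is holomorphic for $|\tau|<r$.
\item On the left side, the contribution of $\xi\ne\es$ is holomorphic for $|\tau|<r_k$. This follows from Lemma~\ref{Pinned}(1), because $\alpha\cup\xi\in\mathcal A_n$ has a point in $T$.
\item The terms with $\xi=\es$ and $\alpha\ne\gamma$ are holomorphic for $|\tau|<r_k$, by the second induction.
\end{itemize}
Therefore the remaining term,
$$\Phi(\tau)=\int_{\mathcal U}j_{\tau t}(\gamma)\log j_{\tau t}(\gamma),$$
extends holomorphically to $|\tau|<r_k$. Suppose that $G_{\gamma_0}(\tau t)$ has a zero of order $q\ge1$ in this disc. Choose a loop in the disc, based at $0$ and avoiding all zeros, along which $\log G_{\gamma_0}(\tau t)$ increases by $2\pi iq$. If $\mathcal U$ is small enough, the loop has the same properties for all $\gamma\in\mathcal U$. Continuation along it then changes $\Phi(0)$ by $2\pi iq\int_{\mathcal U}\rho\ne0$, which is impossible. This completes both inductions. By continuity and Hurwitz's theorem, \eqref{ZeroFree} also holds if $\gamma$ has multiple points.

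\medskip
{\bf Step 4:} We find a one-dimensional energy with two disjoint ground states. For $\eta\Subset\R$ let
$$e_\mu(\eta)=\sum_{x\in\eta}(x^2-\mu)+\sum_{\{x,y\}\subset\eta}|x-y|^{-12}.$$
For each cardinality $N$ there is a unique minimizer, by strict convexity in the ordered coordinates, and the minimum of $e_0$ grows superlinearly in $N$. So $\mu\mapsto\min e_\mu$ is piecewise linear with infinitely many break points. Choose a break point $\mu_0>0$ at which all minimizers have more than $8/r$ points. Let $X=\{x_1<x_2<\dots\}$ and $Y=\{y_1<y_2<\dots\}$ be two minimizers of $e_{\mu_0}$ with $|X|<|Y|$.

We use a balancing argument of the kind familiar from convex repulsive chains \cite{Hu78}. List the points of $X$ and $Y$ together in increasing order, with multiplicity, and distribute them alternately into two new sets. This preserves the total one-body energy. In every interval it preserves the sum of the two particle numbers and makes them differ by at most one. Moreover,
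$$\sum_{\{x,y\}\subset\eta}|x-y|^{-12}=156\iint_{u<v}\binom{|\eta\cap[u,v]|}{2}\frac{du\,dv}{(v-u)^{14}}.$$
The total energy cannot decrease. So by strict convexity, the numbers of points of $X$ and of $Y$ already differ by at most one in almost every interval. This means that $|Y|=N+1$ for $N=|X|$, and
$$y_1\le x_1\le y_2\le\dots\le x_N\le y_{N+1}.$$
In particular there is no third minimizer.

Suppose that $x_i=y_i$. The force $h(u)=12\operatorname{sgn}(u)|u|^{-13}$ is decreasing on each half-line. Hence $h(y_i-y_j)\le h(x_i-x_j)$ for $j\le N$, $j\ne i$, while $h(y_i-y_{N+1})<0$. This contradicts the equilibrium conditions $2x_i=\sum_{j\ne i}h(x_i-x_j)$ and $2y_i=\sum_{j\ne i}h(y_i-y_j)$. By reflection, $x_i=y_{i+1}$ is impossible too. Thus $X\cap Y=\es$.

Fix $0<\mu_-<\mu_0<\mu_+$ such that $X$ is the only minimizer for $\mu\in[\mu_-,\mu_0)$ and $Y$ is the only one for $\mu\in(\mu_0,\mu_+]$. We identify $\R$ with the first axis of $\R^3$, and fix disjoint bounded open sets $O_X\supset X$ and $O_Y\supset Y$ in $\R^3$.

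\medskip
{\bf Step 5:} We realize $e_\mu$ by a trap. For a large integer $k$ put
$$A=\lceil\log k\rceil,\qquad a=(2040A-6)/114,\qquad\ell=(114k)^{-1/14},\qquad\beta_k=\beta\ell^{-12},$$
so that $\beta_k$ is of order $k^{6/7}$. Let $v(R)=R^{-12}-R^{-6}$, so that $v(1)=0$, $v'(1)=-6$ and $v''(1)=114$. For $\mu\in[\mu_-,\mu_+]$ let $R=1+O(\ell^2/A)$ solve
$$(80A+2)k\,v(R)=-\mu\ell^{-12}.$$
Let $\gamma=\gamma_{k,\mu}$ have $(2A+1)k$ points at each of $(\pm R,0,0)$, and $19Ak$ points at each of $(0,\pm R,0)$ and $(0,0,\pm R)$. It has $(80A+2)k$ points in total and depends continuously on $\mu$. For a unit vector $\mathbf e$,
$$v(|y-R\mathbf e|)+v(|y+R\mathbf e|)=2v(R)+v''(R)(y\cdot\mathbf e)^2+\frac{v'(R)}R\big(|y|^2-(y\cdot\mathbf e)^2\big)+O(|y|^4).$$
At $R=1$, the quadratic terms add up to $114k\,y_1^2+(2040A-6)k\,(y_2^2+y_3^2)$, where the indices now denote coordinates. Let $\Delta$ be the ball of radius $1/A$ around the origin. For $y\in\Delta$ the errors are $O\big(Ak(|R-1|\,|y|^2+|y|^4)\big)=o(k|y|^2)$. Hence, uniformly in $\mu$ and in $\ell x\in\Delta$,
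\begin{equation}\label{Trap}
W(\ell x|\gamma)=\beta_k\Big(-\mu+(1+o(1))\big(x_1^2+ax_2^2+ax_3^2\big)\Big).
\end{equation}

Let $\mathcal X$ be the event that the rescaled configuration $\ell^{-1}(\omega\cap\Delta)$ consists of $|X|$ points, all in $O_X$. Define $\mathcal Y$ in the same way. Let $\mu_k\to\mu$ and $\gamma=\gamma_{k,\mu_k}$. We claim that
\begin{equation}\label{Laplace}
P_\gamma(\mathcal X\cup\mathcal Y)\to1,\qquad P_\gamma(\mathcal X)\to1\ \text{ if }\mu<\mu_0,\qquad P_\gamma(\mathcal Y)\to1\ \text{ if }\mu>\mu_0.
\end{equation}
By \eqref{Cloud}, $\Psi(\omega\sm\Delta)\le\sqrt k$ with $P_\gamma$-probability tending to one. We condition on such a boundary configuration; all estimates below are uniform in it. Its potential is at least $-C\sqrt k$ on $\Delta$, and at most $CA^{12}\sqrt k$ on $\Delta/2$. Both bounds are $o(\beta_k)$, and so is $\log(z\ell^3)$. Inside $\Delta$ we have $\phi(\ell x-\ell y)=(1+o(1))\beta_k|x-y|^{-12}$. Put
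$$\mathcal H_a(\eta)=\sum_{x\in\eta}(x_1^2+ax_2^2+ax_3^2)+\sum_{\{x,y\}\subset\eta}|x-y|^{-12}.$$
By the Gibbs property and \eqref{Trap}, the conditional law of the rescaled configuration is proportional to $e^{-\beta_k\mathcal E_k(\eta)}d\eta$ on $\eta\Subset\ell^{-1}\Delta$, where
\begin{equation}\label{Energy}
\mathcal E_k(\eta)\ge(1-o(1))\mathcal H_a(\eta)-(\mu+o(1))|\eta|.
\end{equation}
For $\eta$ in a fixed bounded set we also have $\mathcal E_k(\eta)\le(1+o(1))\mathcal H_a(\eta)-(\mu-o(1))|\eta|$.

Let $e_*=\min e_\mu$. Consider the configurations obtained by moving each point of a minimizer by at most $1/a$. They have $\mathcal E_k\le e_*+o(1)$ and measure $e^{-o(\beta_k)}$. So the partition function is at least $e^{-\beta_k(e_*+o(1))}$.

Next, let $\mathcal E_k(\eta_k)\le e_*+o(1)$ along a subsequence. In \eqref{Energy}, each point outside a fixed large ball contributes at least $1+|x|^2/4$, and the pair energy inside this ball is at least quadratic in the number of points. So the cardinalities, the positions and the inverse distances in $\eta_k$ stay bounded. Since $a\to\infty$, every limit point lies on the first axis and minimizes $e_\mu$. Hence there is $\delta>0$ such that, for large $k$, we have $\mathcal E_k\ge e_*+\delta$ outside the relevant event in \eqref{Laplace}. The weight of the complement of this event is thus at most $e^{-(\beta_k-1)(e_*+\delta)}\int e^{-\mathcal E_k}d\eta$. The last integral is at most $\exp\int e^{\mu+1-|x|^2/2}dx<\infty$. This proves \eqref{Laplace}.

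\medskip
{\bf Step 6:} We produce a zero. By \eqref{Laplace} and continuity in $\mu$, for large $k$ there is $\mu_k\in[\mu_-,\mu_+]$ such that $P_\gamma(\mathcal X)=P_\gamma(\mathcal Y)$ for $\gamma=\gamma_{k,\mu_k}$. Along a subsequence $\mu_k$ converges, and then both probabilities tend to $1/2$. For $\Re u>0$ let
$$t_u=\big(1-e^{-1/|X|}\big)\one_{\ell O_X}+\big(1-e^{-u/|Y|}\big)\one_{\ell O_Y}.$$
Since $|1-t_u|\le1$, the holomorphic functions $u\mapsto G_\gamma(t_u)=\E_\gamma(1-t_u)^\omega$ converge uniformly to $(e^{-1}+e^{-u})/2$. By Hurwitz's theorem, for large $k$ they have a zero close to $1+i\pi$, with $|u|<4$. For this $u$, the function $t_u$ vanishes outside $K$ and $\|t_u\|\le4/|X|<r/2$. This contradicts \eqref{ZeroFree}.

The last assertion of the theorem follows from $|S_{n,\Lambda}|\le|\Lambda|\bar s_n$.
\end{proof}

For hard rods we compute the entropy of the thinned process and locate its singularities in the complex plane.

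\begin{proof}[Proof of Theorem~\ref{Rods}]
In this proof $t$ is a number, $\zeta=(1-t)z$, and $\chi(u)=u\log u-u+1$. For $0<t\le1$, the $t$-thinning is a stationary renewal process of intensity $t\varrho$. Summing over the number $k$ of deleted points in a gap shows that its gap density is $tv(x)$, where
$$v(x)=ze^{-px}Z_x(\zeta),\qquad Z_x(\zeta)=\sum_{0\le k<x-1}\frac{\zeta^k(x-k-1)^k}{k!}.$$
In particular $\int v\,dx=1/t$ and $\int xv\,dx=1/(t^2\varrho)$. For $0<t\le1$ define
\begin{equation}\label{h}
h(t)=t^2\varrho\int_1^\infty v\log v\,dx=t\varrho\log z-p+t^2\varrho z\int_1^\infty e^{-px}Z_x\log Z_x\,dx.
\end{equation}
Note that $h(1)=\varrho(\log p-1)$.

\medskip
{\bf Step 1:} We describe $Z_x$. Let $\Omega=\{\Re\zeta>0\}\cup\{|\zeta|<1/4\}$. We need that $Z_x$ has no zeros in $\Omega$ for $x>1$. The location of these zeros is a classical subject \cite{HaHe63}, but the following direct argument is short. For $1<x\le y\le x+1$,
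\begin{equation}\label{Delay}
Z_y=Z_x+\zeta\int_x^yZ_{u-1}\,du.
\end{equation}
If $\Re\zeta>0$, let $\Sigma$ be the closed sector between the directions $1$ and $\zeta$. If $|\zeta|<1/4$, let $\Sigma$ be the closed disc of radius $1/2$. In both cases $\Sigma$ is convex, $0\in\Sigma$, the set $1+\Sigma$ lies in the open right half-plane, and $\zeta/(1+\Sigma)\subset\Sigma$. We claim that $Z_x\ne0$ and $Z_y/Z_x\in1+\Sigma$. This follows from \eqref{Delay} by induction on $\lfloor x+y\rfloor$. Indeed, $Z_x=1$ for $x\le2$, and otherwise $Z_x\ne0$ by the claim for the pair $(x-1,x)$. Further, $\zeta Z_{u-1}/Z_x\in\Sigma$, either because it vanishes or by the claim for the pair $(u-1,x)$. Consequently $\log Z_x$ is holomorphic on $\Omega$, and $|\Im\log Z_x|\le\pi x$.

The Laplace transform of $Z_x$ is $1/(ue^u-\zeta)$. Since $|Z_x(\zeta)|\le Z_x(|\zeta|)$, which is nondecreasing in $x$, we have $|Z_x|\le Ce^{ux}$ whenever $ue^u>|\zeta|$. Hence \eqref{h} defines a holomorphic function of $t$ on
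\begin{equation}\label{Domain}
\{\zeta\in\Omega:\ |\zeta|<z\}.
\end{equation}

Now let $\Re\zeta>0$ and $\nu=\log\zeta$. Then $w_j=w(\nu+2\pi ij)$, where $w(\nu)$ is the solution of $w+\log w=\nu$. This function is holomorphic off the two half-lines $\{\Re\nu\le-1,\ \Im\nu=\pm\pi\}$, commutes with complex conjugation there, and satisfies $w'=w/(1+w)$, see \cite{CoJe02}. From $\Im w+\arg w=\Im\nu$ we get
\begin{equation}\label{ImW}
\Re w_0>0,\qquad|\Im w_0|<\pi/2,\qquad\pm\Im w_{\pm j}>\pi/2\quad(j\ge1).
\end{equation}
Put $\delta_j=w_0-w_j$. Since $|w_j|e^{\Re w_j}=|\zeta|$, the inequality $\Re w_j\ge\Re w_0$ would imply $|\Im w_j|\le|\Im w_0|$. So $\Re\delta_j>0$ for $j\ne0$. Moreover,
\begin{equation}\label{Mono}
\partial_b\Re w(a+ib)=-\Im w/|1+w|^2<0\qquad(b>\pi).
\end{equation}
Thus $\Re\delta_j$ and $\Re\delta_{-j}$ are strictly increasing in $j\ge1$, and they tend to infinity.

The Laplace transform of $Z_x-\one_{x>1}$ is $\zeta e^{-u}/(u(ue^u-\zeta))$, which is $O(|u|^{-2})$ at infinity in vertical strips. Shifting the line of inversion to the left gives, for every $D>0$,
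\begin{equation}\label{Residues}
Z_{1+y}=\frac{e^{w_0y}}{1+w_0}\,R_y,\qquad R_y=1+\sum_{0<|j|\le J}\frac{1+w_0}{1+w_j}\,e^{-\delta_jy}+O(e^{-Dy})\qquad(y>0).
\end{equation}
Here $J$ and the error bound can be chosen uniformly for $\zeta$ in a compact subset of the right half-plane.

\medskip
{\bf Step 2:} We show that $s=-h(1)$, and that $h(t)=-\sum_ns_nt^n$ near $t=0$. Put
$$Q(x)=1-t\int_0^xv,\qquad V(x)=1-t\varrho\int_0^xQ.$$
For $0<t\le1$, these are the probabilities that a gap of the thinning exceeds $x$, and that the thinning has no point in $[0,x]$. For the thinning function $t\one_{[0,L]}$ we have $j(\es)=V(L)$ and
$$j(\{x_1<\dots<x_k\})=\varrho\,Q(x_1)\,v(x_2-x_1)\cdots v(x_k-x_{k-1})\,Q(L-x_k).$$
The first point has density $t\varrho Q(x)$, and pairs of consecutive points have density $t^2\varrho v(y-x)$. Taking the expectation of $\log j$, we find
$$H(t\one_{[0,L]})=\psi(V(L))+(1-V(L))\log\varrho+2t\varrho\int_0^L\psi(Q)\,dx+t^2\varrho\int_0^L(L-x)\psi(v)\,dx.$$
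Hence $H(t\one_{[0,L]})/L\to h(t)$, and in particular $s=-h(1)$.

For complex $t$, the individual terms above can grow exponentially in $L$. We therefore group the contributions according to the left and right end points of the clusters, as in the resummation of vacuum potentials \cite{Ko74,JaKu21}. Here this amounts to differentiating twice in $L$, which gives
\begin{equation}\label{Regroup}
H(t\one_{[0,L]})=Lt\varrho(\log\varrho-1)+\int_0^L(L-x)\,\frac{t^2\varrho^2Q^2}{V}\,\chi\Big(\frac{Vv}{\varrho Q^2}\Big)\,dx.
\end{equation}
Let $\sigma=p-w_0$ and $A=ze^{-w_0}/(1+w_0)$. Both $A$ and $\sigma/t$ are holomorphic near $t=0$, where they equal $\varrho$. By \eqref{Residues} there is $c>0$ such that, uniformly for small complex $t$,
$$v=Ae^{-\sigma x}+O(e^{-cx}),\qquad Q=\frac{At}\sigma e^{-\sigma x}+O(e^{-cx}),\qquad V=\frac{\varrho At^2}{\sigma^2}e^{-\sigma x}+O(e^{-cx}).$$
For the last two formulas, note that $Q=t\int_x^\infty v$ and $V=t\varrho\int_x^\infty Q$ when $t>0$. This expresses their remainders as integrals of the remainder of $v$, and these identities extend analytically to complex $t$.

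Shrink the neighbourhood of $t=0$ so that $|\sigma|\le c/4$. Then $Vv/(\varrho Q^2)=1+O(e^{-3cx/4})$ for large $x$. For $x$ in a bounded range and small $t$, the functions $Q$ and $V$ are close to $1$, and $v$ is either zero (if $x\le1$) or close to a positive number which is bounded away from zero. So the factor after $L-x$ in \eqref{Regroup} is holomorphic and $O(e^{-cx/2})$ in a disc around $t=0$ which does not depend on $x$. Hence \eqref{Regroup}, divided by $L$, converges uniformly in this disc. By Lemma~\ref{Thinning} with $M=z$, its Taylor coefficients are $-S_{n,[0,L]}/L$. So all $s_n$ exist, and the numbers $-s_n$ are the Taylor coefficients of $h$.

\medskip
{\bf Step 3:} We continue $h$ meromorphically. Write $Z_{1+y}=m_yR_y$ as in \eqref{Residues}, so that $Z\log Z=Z(1+\log m)-m+m\chi(R)$. For $0<t<1$, formula \eqref{h} becomes
\begin{equation}\label{hMero}
h(t)=w_0-p+t\varrho\Big(1-w_0+\log\frac z{1+w_0}\Big)+\frac{t^2\varrho p}{1+w_0}\Big(I(\zeta)-\frac1{p-w_0}\Big),
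\end{equation}
where
$$I(\zeta)=\int_0^\infty e^{(w_0-p)y}\chi(R_y)\,dy.$$
The function $p-w_0$ vanishes only at $t=0$, and there to first order. So everything in \eqref{hMero} except the term with $I$ is holomorphic for $\Re\zeta>0$.

By Step 1, $\chi(R_y)$ is holomorphic for $\Re\zeta>0$. Since $R_y\to1$ locally uniformly, its logarithm is the principal one for large $y$. We insert \eqref{Residues} into the series $\chi(1+u)=\sum_{k\ge2}(-u)^k/(k(k-1))$. Locally uniformly in $\zeta$, and up to an error $O(e^{-Dy})$ with arbitrary $D$, this writes $\chi(R_y)$ as a finite sum of exponentials $e^{-(\delta_{j_1}+\dots+\delta_{j_k})y}$ with holomorphic coefficients. Integrating them explicitly continues $I$ meromorphically to $\Re\zeta>0$. Poles can only occur where
\begin{equation}\label{Poles}
p=w_0-\delta_{j_1}-\dots-\delta_{j_k}\quad\text{for some }k\ge2\text{ and }j_1,\dots,j_k\ne0.
\end{equation}
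The disc $|t|\le1$ corresponds to $|\zeta-z|\le z$. Together with \eqref{Domain}, we see that $h$ is meromorphic in a neighbourhood of this disc, and holomorphic near $t=1$.

\medskip
{\bf Step 4:} We locate the poles. Let
$$F(\nu)=w_1+w_{-1}-w_0=w(\nu+2\pi i)+w(\nu-2\pi i)-w(\nu).$$
For real $\nu$ this is real, and $\Im w_1>\pi$. Therefore
\begin{equation}\label{Fprime}
F'(\nu)=1-2\Re\frac1{1+w_1}+\frac1{1+w_0}\ge1-\frac1\pi>0.6\qquad(\nu\in\R).
\end{equation}
We claim that if $h$ has a pole in $|t|\le1$, then $F(\log2z)\ge p$.

Let $\nu=a+ib$ correspond to such a pole, so that $|b|<\pi/2$ and $e^a\le2z\cos b$. The indices in \eqref{Poles} cannot all be positive. If they were, the right side $w_{j_1}+\sum_{i\ge2}(w_{j_i}-w_0)$ would have positive imaginary part, by \eqref{ImW}. In the same way they cannot all be negative. Taking real parts in \eqref{Poles} thus gives
$$p\le\Re(w_0-\delta_1-\delta_{-1})=\Re F(a+ib).$$
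In particular $\Re w_{\pm1}=\Re(F+\delta_{\mp1})>0$ at $a+ib$. By \eqref{Mono} and symmetry, $\Re w_{\pm1}>0$ on the whole segment from $a$ to $a+ib$, and so $|\Im w_{\pm1}|>\pi$ there. Since $w''=w/(1+w)^3$ and $\Re w_0>0$, on this segment we have
$$|F''|\le\frac2{\pi^2}+\sup_{u>0}\frac u{(1+u^2)^{3/2}}=\frac2{\pi^2}+\frac2{3\sqrt3}<0.6.$$
As $F'(a)$ is real, it follows that $\Re F(a+ib)\le F(a)+0.3b^2$. On the other hand, $\log2z-a\ge-\log\cos b\ge b^2/2$, so \eqref{Fprime} gives $F(\log2z)\ge F(a)+0.3b^2$. This proves the claim.

Consequently, if $F(\log2z)<p$, then $h$ is holomorphic in a neighbourhood of $|t|\le1$, and $\sum_ns_n$ converges geometrically to $-h(1)=s$.

\medskip
{\bf Step 5:} We prove divergence when $F(\log2z)\ge p$. We have $F(\log z)=p-2\Re\delta_1<p$. By \eqref{Fprime} there is a unique $t_*\in[-1,0)$ at which $F=p$, and $t_*>-1$ if $F(\log2z)>p$. For $t\in(t_*,0]$ all the exponentials in Step 3 are integrable, so the continuation of $I$ is given by its defining integral. The integrand is nonnegative. Uniformly for $t$ near $t_*$ and for large $y$,
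$$\chi(R_y)\ge\tfrac14(R_y-1)^2,\qquad R_y-1=2\Re\Big(\frac{1+w_0}{1+w_1}e^{-\delta_1y}\Big)+O\big(e^{-(\Re\delta_1+c)y}\big).$$
Since $\Im\delta_1\ne0$ and $p-w_0+2\Re\delta_1=p-F$, this gives $I\ge c/(p-F)-C$. Hence
$$h(t)\ge\frac c{t-t_*}-C\qquad\text{as }t\downarrow t_*.$$
So the radius of convergence of $\sum_ns_nt^n$ is at most $|t_*|$. If $t_*=-1$, then $s_n\to0$ would imply $(1+t)h(t)\to0$ as $t\downarrow-1$, which is also excluded.

\medskip
{\bf Step 6:} It remains to determine the sign of $\Gamma(p)=F(\log2z)-p$, the difference of the two sides of \eqref{Threshold}. Let $w_0,w_1$ now be evaluated at $2z$. We have $|w_1|e^{\Re w_1}=w_0e^{w_0}=2pe^p$ and $\pi<\Im w_1<2\pi$. As $p\downarrow0$, this gives $\Re w_1\to-\infty$ and so $\Gamma\to-\infty$. As $p\uparrow\infty$, it gives $\Re w_1-w_0\to0$ and $w_0-p\to\log2$, and so $\Gamma\to\log2$.

At a zero of $\Gamma$ we have $\Re w_1=(w_0+p)/2>0$. By \eqref{Fprime} and convexity, at such a point
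$$\frac{d\Gamma}{d\log z}=\frac1{1+w_0}+\frac1{1+p}-2\Re\frac1{1+w_1}>\frac1{1+w_0}+\frac1{1+p}-\frac2{1+\Re w_1}\ge0.$$
Thus $\Gamma$ has exactly one zero $p_c$. It is negative for $p<p_c$ and positive for $p>p_c$. Together with Steps 4 and 5, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Euler}]
The closed disc with diameter $[0,1]$ in the $t$-plane corresponds to the closed disc with diameter $[0,z]$ in the $\zeta$-plane. Apart from the point $\zeta=z$, the latter lies in the domain \eqref{Domain}. By Step 2 of the previous proof, $h$ is also holomorphic near $t=0$. So $h$ is holomorphic in a neighbourhood of the whole disc.

The map $t(u)=\eps u/(1-(1-\eps)u)$ sends $|u|\le1$ onto the closed disc with diameter $[-\eps/(2-\eps),1]$. For small $\eps$, the Taylor series of $-h(t(u))$ therefore has radius of convergence greater than one. We compute its coefficients from
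$$t(u)^n=\sum_{N\ge n}\binom{N-1}{n-1}\eps^n(1-\eps)^{N-n}u^N.$$
Evaluating the series at $u=1$ gives the assertion.
\end{proof}

\end{document}
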